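\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Escape rates and last visits]{Escape rates for Gibbs measures via last visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Ferguson and Pollicott for the rate at which a Gibbs measure on a conformal repeller escapes through a small ball. The proof sorts orbits by their last visit to the hole, and needs neither perturbation theory nor symbolic dynamics. We also show that if the map is merely $C^1$, and conformal only at the points of the repeller, then the formula can fail, but only along a set of radii of density zero.
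\end{abstract}

\maketitle

\section{Introduction}

When a hole is cut in the phase space of a measure preserving map, the escape rate is the exponential rate of decay of the mass which has not yet fallen in. Its first order behaviour for small holes was found by Bunimovich and Yurchenko \cite{BY} for the doubling map, and by Keller and Liverani \cite{KL} in an abstract perturbative framework. Ferguson and Pollicott \cite{FP} treated Gibbs measures on conformal repellers, using singular perturbations of the transfer operator of a subshift. Their approach was extended, and its treatment of balls clarified, by Pollicott and Urba\'nski \cite{PoU}. There are also probabilistic arguments, which cut time into blocks separated by gaps: see Freitas, Freitas and Todd \cite{FFT}, Zhang \cite{Zh}, Haydn and Yang \cite{HY}, and Davis, Haydn and Yang \cite{DHY}.

Here we derive the formula of \cite{FP} from a single identity, equation (\ref{last}) below, which deals with periodic and non-periodic centres at once. We use no perturbed operators, Markov partitions or blocks. Apart from elementary facts about expanding maps, the only result quoted in the proof is Ruelle's theorem for the unperturbed transfer operator.

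The identity is the classical last exit decomposition. For a word in a full shift it underlies the formulae of Guibas and Odlyzko \cite{GO}, which were applied to escape rates in \cite{BY}. The induction which follows it is of the kind used in \cite[\S3]{Zh} and in the proof of the Lov\'asz local lemma. We also need to know that thin annuli have small measure. For conformal iterated function systems in Euclidean space, Huang, Li and Velani \cite{HLV} proved this through a rigidity theorem. We give a direct argument, based on the pigeonhole principle, which works on any manifold.

Let $f$ be a $C^1$ map of a smooth Riemannian manifold $\cM$ to itself, and let $J=f(J)$ be a compact set with more than one point. Following \cite{FP}, we call $(J,f)$ a conformal repeller when:
\begin{enumerate}
\item $df_x$ is a scalar multiple of an isometry for every $x\in J$;
\item $\|df^n_xv\|\geq c\lambda^n\|v\|$ for $x\in J$, $v\in T_x\cM$ and $n\geq1$, where $c>0$ and $\lambda>1$;
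\item $f|_J$ is topologically mixing;
\item $J$ has a neighbourhood in which every complete forward orbit lies in $J$.
\end{enumerate}

Let $\phi:J\to\mathbb{R}$ be H\"older continuous, with pressure $P(\phi)$ and equilibrium state $\mu$, and write $\phi^n=\sum_{i<n}\phi\circ f^i$. The escape rate through a set $U$ is
\[
r_\mu(U)=-\limsup_{n\to\infty}\frac1n\log\mu\{x\in J: f^i(x)\notin U\text{ for }0\leq i<n\}.
\]
The main result describes this quantity for small open balls.

\begin{thm}\label{main}
Let $(J,f)$, $\phi$ and $\mu$ be as above, and let $z$ be any point of $J$. If $\dim\cM=1$, or if $f$ is $C^{1+\alpha}$ near $J$ for some $\alpha>0$, then
\begin{equation}\label{formula}
\lim_{\epsilon\to0}\frac{r_\mu(B(z,\epsilon))}{\mu(B(z,\epsilon))}=d_\phi(z):=
\begin{cases}
1&\text{if $z$ is not periodic,}\\
1-e^{\phi^p(z)-pP(\phi)}&\text{if $z$ has prime period $p$.}
\end{cases}
\end{equation}
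Without either assumption, (\ref{formula}) holds as $\epsilon\to0$ through a set of radii of Lebesgue density one at $0$.
\end{thm}

The exceptional radii in the last sentence cannot be removed.

\begin{thm}\label{counter}
There is a $C^1$ conformal repeller in $\mathbb{R}^2$ with a fixed point $z$ such that, for $\phi=0$, we have $d_\phi(z)=1/2$, while the ratio in (\ref{formula}) tends to $1$ along a sequence of radii decreasing to $0$.
\end{thm}

\begin{remark}
Theorem 1.1 of \cite{FP} asserts (\ref{formula}) for $C^1$ maps, although its proof invokes $C^{1+\alpha}$ smoothness (see \cite[\S6]{FP}). If conformality is understood to hold on a neighbourhood of $J$, then Theorem \ref{main} contains the whole of that assertion. Indeed, in dimension at least two such a map is smooth: use isothermal coordinates for surfaces, and \cite{LS} in higher dimensions. If conformality is required only at the points of $J$, then Theorem \ref{counter} shows that the $C^1$ assertion is false, so some further hypothesis is necessary.
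\end{remark}

Section 2 gives two examples. In section 3 we show that balls with thin boundaries mix exponentially fast, and in section 4 we prove (\ref{formula}) for such balls. Section 5 verifies the condition on the boundary and so proves Theorem \ref{main}. Section 6, which is not needed for that proof, establishes Theorem \ref{counter}.

\section{Examples}

\subsection{A toral endomorphism}
Let $f$ be multiplication by $1+i$ on $J=\mathbb{C}/\mathbb{Z}[i]$, and let $\phi=0$. Then $\mu$ is Haar measure and $P(\phi)=\log2$. At a point of prime period $p$ we obtain $r_\mu(B(z,\epsilon))\sim(1-2^{-p})\pi\epsilon^2$.

\subsection{A weighted Cantor dust}
Let $J\subset\mathbb{R}^2$ be the product of two middle-third Cantor sets, and let $f$ map each of its four corner pieces onto $J$ by a dilation. Let $\mu$ be a Bernoulli measure with positive weights, in which the piece containing the origin has weight $9/10$. Then $r_\mu(B(0,\epsilon))\sim\mu(B(0,\epsilon))/10$.

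\section{Mixing properties of the transfer operator}

We write $C$ and $c$ for positive constants whose values may vary. They depend only on the system, the point $z$ and the set of radii under consideration. Let $\Lambda>1$ be a Lipschitz constant for $f$ near $J$.

We recall the basic facts on expanding repellers, for which see \cite[Chapters 4--6]{PrU}. For all sufficiently small $r_0>0$, and for $x\in J$ and $n\geq0$, the map $f^n$ has a unique continuous inverse branch $g_{x,n}$ on $B(f^nx,r_0)$ sending $f^nx$ to $x$. It takes points of $J$ to points of $J$ and, after decreasing $\lambda>1$, it satisfies $\|dg_{x,n}\|\leq C\lambda^{-n}$. For $y\in J$, the branches $g_{x,n}$ with $f^nx=y$ account for all the preimages in $J$ of the points of $J\cap B(y,r_0)$. Finally, given $\delta>0$, the sets $J\cap f^{-n}(y)$, $y\in J$, are all $\delta$-dense in $J$ once $n$ is large.

The transfer operator acts on functions on $J$ by
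\[
\cL w(x)=\sum_{y\in J,\ f(y)=x}e^{\phi(y)}w(y).
\]
The following result can be found in \cite{Ru} or \cite[Chapter 5]{PrU}.

\begin{prop}[Ruelle]\label{ruelle}
The support of $\mu$ is $J$. After replacing $\phi$ by $\phi+u-u\circ f-P(\phi)$ for a suitable H\"older function $u$, we have $\cL1=1$ and $\cL^*\mu=\mu$, and there is $0<\tau<1$ such that
\[
\Big\|\cL^kw-\int w\,d\mu\Big\|_\infty\leq C\tau^k\big(\|w\|_\infty+\mathrm{Lip}(w)\big)
\]
for all Lipschitz functions $w$ and all $k\geq0$.
\end{prop}

This replacement changes neither $\mu$ nor $d_\phi(z)$, and we make it throughout sections 3--5. Thus $P(\phi)=0$ and, for Borel sets $U$ and $E$,
\begin{equation}\label{dual}
\mu(U\cap f^{-k}E)=\int_E\cL^k\chi_U\,d\mu.
\end{equation}

\begin{lemma}\label{small}
The numbers $\sup e^{\phi^n}$ decay exponentially, and there is $\gamma>0$ such that $\mu(B(x,r))\leq Cr^\gamma$ for all $x\in J$ and $r>0$.
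\end{lemma}

\begin{proof}
For some $q$, every point of $J$ has at least two preimages in $J$ under $f^q$. Since $\cL^q1=1$, we get $\max e^{\phi^q}<1$, which gives the first claim. If $\Lambda^nr\leq r_0$, then $f^n$ is injective on $B(x,r)$, with inverse $g_{x,n}$. Hence $\mu(B(x,r))=\int\cL^n\chi_{B(x,r)}\,d\mu\leq\sup e^{\phi^n}$. Now take the largest such $n$.
\end{proof}

Fix $z\in J$, and consider the annuli
\[
A(\epsilon,\delta)=\{x\in J:|d(x,z)-\epsilon|<\delta\}.
\]
We call a set of radii $\cR\subset(0,1)$ \emph{regular} if there are $C,\kappa>0$ such that
\begin{equation}\label{regular}
\mu(A(\epsilon,\delta))\leq C\delta^\kappa\qquad\text{for all }\epsilon\in\cR\text{ and }0<\delta\leq1.
\end{equation}
It is enough to check this for $\delta\leq\epsilon^4$, because otherwise $A(\epsilon,\delta)\subset B(z,2\delta^{1/4})$ and Lemma \ref{small} applies. The next lemma is a standard smoothing argument, which also appears in \cite{HLV}.

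\begin{lemma}\label{mixing}
If $\cR$ is regular, then there is $0<\rho<1$ such that, for every ball $B=B(z,\epsilon)$ with $\epsilon\in\cR$ and every $k\geq0$,
\[
\|\cL^k\chi_B-\mu(B)\|_\infty\leq C\rho^k.
\]
\end{lemma}

\begin{proof}
Using piecewise linear functions of $d(\cdot,z)$, choose $0\leq w^-\leq\chi_B\leq w^+\leq1$ with $\mathrm{Lip}(w^\pm)\leq1/\delta$ and $w^+=w^-$ off $A(\epsilon,\delta)$. As $\cL^kw^-\leq\cL^k\chi_B\leq\cL^kw^+$, Proposition \ref{ruelle} bounds the norm in question by $C\delta^\kappa+C\tau^k/\delta$. Put $\delta=\tau^{k/2}$.
\end{proof}

\section{An asymptotic formula for the escape rate}

This section contains the central step of the proof.

\begin{prop}\label{core}
Formula (\ref{formula}) holds as $\epsilon\to0$ through any regular set of radii.
\end{prop}

All limits in this section are taken through the given set. Write
\[
B=J\cap B(z,\epsilon),\qquad b=\mu(B),\qquad m=\lceil b^{-1/2}\rceil.
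\]
Since $0<b\to0$, we have $m\to\infty$, $mb\to0$ and $\rho^m=o(b)$.

\begin{lemma}\label{sums}
Both of the sums
\[
\Gamma^-=\sum_{k=0}^{m-1}\inf_B\cL^k\chi_B,\qquad \Gamma^+=\sum_{k=0}^{m-1}\sup_B\cL^k\chi_B
\]
converge to $1/d_\phi(z)$.
\end{lemma}

\begin{proof}
Fix $k$ and let $\epsilon$ be small. Among the finitely many branches $g_{y,k}$ with $f^ky=z$, those with $y\neq z$ map $B$ into its complement. If $f^kz=z$ and $k\geq1$, then $g_{z,k}$ maps $B$ into itself, since its derivative at $z$ has norm less than one by conformality and expansion. So, uniformly on $B$, the function $\cL^k\chi_B$ tends to $e^{\phi^k(z)}$ if $f^kz=z$, and to $0$ otherwise. These limits sum to $1$ if $z$ is not periodic, and to $\sum_{j\geq0}e^{j\phi^p(z)}$ if $z$ has prime period $p$. In both cases the sum is $1/d_\phi(z)$. We may pass to the limit term by term, since by Lemma \ref{mixing} the terms with $K\leq k<m$ contribute at most $mb+C\rho^K$.
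\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let
\[
S_n=\{x\in J:f^ix\notin B\text{ for }0\leq i<n\},\qquad E_n=B\cap f^{-1}S_n,
\]
and put $s_n=\mu(S_n)$ and $\Delta_n=\mu(E_n)$. The sequence $\Delta_n$ is non-increasing. Within $J$, the set $f^{-1}S_n$ is the disjoint union of $E_n$ and $S_{n+1}$, so invariance gives $\Delta_n=s_n-s_{n+1}$.

Sort the points $x\in B\cap f^{-m}S_n$ by the last time $k<m$ at which $f^kx\in B$. This partitions $B\cap f^{-m}S_n$ into the sets $B\cap f^{-k}E_{n+m-1-k}$. By (\ref{dual}),
\begin{equation}\label{last}
\int_{S_n}\cL^m\chi_B\,d\mu=\sum_{k=0}^{m-1}\int_{E_{n+m-1-k}}\cL^k\chi_B\,d\mu.
\end{equation}
By Lemma \ref{mixing} the left side is $(1+o(1))\,b\,s_n$, uniformly in $n$. The right side lies between $\Gamma^-\Delta_{n+m}$ and $\Gamma^+\Delta_n$. Lemma \ref{sums} therefore provides numbers $\beta^\pm\sim d_\phi(z)b$, independent of $n$, such that
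\begin{equation}\label{two}
\Delta_n\geq\beta^-s_n\quad\text{and}\quad\Delta_{n+m}\leq\beta^+s_n\qquad\text{for all }n\geq0.
\end{equation}

It remains to remove the delay $m$ from the second inequality. Put $\beta=\beta^+(1-2b)^{-m}$, so that $\beta\sim d_\phi(z)b$, and take $\epsilon$ so small that $\beta\leq2b$ and $mb<1/2$. We show by induction that $\Delta_n\leq2bs_n$ for all $n$. For $n<m$ this holds because $\Delta_n\leq b$ and $s_n\geq1-mb$. For $n\geq m$ the preceding cases give $s_n\geq(1-2b)^ms_{n-m}$, and so
\[
\Delta_n\leq\beta^+s_{n-m}\leq\beta s_n\leq2bs_n.
\]
This closes the induction. Together with (\ref{two}), it also shows that
\[
1-\beta\leq s_{n+1}/s_n\leq1-\beta^-\qquad\text{for all }n\geq m.
\]
Hence $-\log(1-\beta^-)\leq r_\mu(B)\leq-\log(1-\beta)$, and both bounds are asymptotic to $d_\phi(z)b$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We have to produce regular sets of radii. This takes some work only in the $C^{1+\alpha}$ case, and we assume this smoothness in the two lemmas below. The first collects the usual consequences of bounded distortion; its part (2) is due to Pesin and Weiss \cite{PW}.

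\begin{lemma}\label{distortion}
The following hold for all $x\in J$ and all small $\delta>0$, with uniform constants.
\begin{enumerate}
\item In normal coordinates at $f^nx$ and $x$, the branch $g=g_{x,n}$ satisfies $\|dg_v-dg_0\|\leq Ca|v|^\alpha$, where $a=\|df_x^n\|^{-1}$.
\item $\mu(B(x,2\delta))\leq C\mu(B(x,\delta))$.
\item Some branch $g_{y,n}$ with $f^ny=z$ maps $B(z,r_0)$ into $B(x,\delta)$ and has derivative of norm at least $c\delta$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g$ as a composition of $n$ one-step branches, in normal coordinates along the orbit of $x$. The $i$-th of these is evaluated at a point of norm at most $C\lambda^{-i}|v|$. Its derivative there is $a_i(O_i+Q_i)$, where $a_iO_i$ is its derivative at $0$, $O_i$ is an isometry and $\|Q_i\|\leq C\lambda^{-i\alpha}|v|^\alpha$. Since $\prod a_i=a$, we get $\|dg_v-dg_0\|\leq a\big(\prod(1+\|Q_i\|)-1\big)$, which proves (1).

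Decrease $r_0$ so that the bound in (1) is at most $a/2$. The image of $g$ then contains $B(x,ar_0/2)$ and is contained in $B(x,2ar_0)$. Let $n=n(\delta)$ be the least integer with $2ar_0\leq\delta$. Then $2ar_0>\delta/\Lambda$, so
\[
B(x,\delta/(4\Lambda))\subset g(B(f^nx,r_0))\subset B(x,\delta).
\]
The middle set has measure $\int_{B(f^nx,r_0)}e^{\phi^n\circ g}\,d\mu$. This is comparable to $e^{\phi^n(x)}$, because $\phi$ is H\"older and $\mu$ has full support. Replacing $\delta$ by $8\Lambda\delta$ changes $n(\delta)$ by a bounded amount, and (2) follows.

For a fixed large $q$, the preimages of $z$ under $f^q$ are $r_0/2$-dense in $J$, and the branch at one of them maps $B(z,r_0)$ into $B(f^nx,r_0)$. Following this branch by $g$ proves (3).
\end{proof}

The second lemma says that $J$ does not cling to small spheres about $z$ at any scale.

\begin{lemma}\label{cross}
There are $r_1>0$ and $0<c_1\leq1/4$ with the following property. If $x\in J$ and $0<40\delta\leq d(x,z)<r_1/2$, then there are $y,y'\in J\cap B(x,\delta)$ such that $d(y,z)-d(y',z)\geq4c_1\delta$.
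\end{lemma}

\begin{proof}
Choose $K$ such that, among any $K+1$ unit vectors of $T_z\cM$, two lie within $1/10$ of each other, and put $\eta=1/(20K)$. Use normal coordinates at $z$ to identify $D=B(z,r_1)$ with a Euclidean ball, so that $z=0$ and $d(x,z)=|x|$. When $r_1$ is small, Euclidean distances in $D$ are at most twice the Riemannian ones, and the change from normal coordinates at any other point of $D$ has derivative uniformly close to an isometry. So, by Lemma \ref{distortion}(1), we may fix $r_1$ such that every branch $g$ on $B(z,r_0)$ with $g(D)\subset D$ satisfies
\begin{equation}\label{similar}
|g(u)-g(u')-aO(u-u')|\leq\eta a|u-u'|\qquad(u,u'\in D),
\end{equation}
where $a=\|dg_z\|$ and $O$ is an orthogonal map depending on $g$.

Write $\dir w=w/|w|$, and note that $|\dir w-\dir w'|\leq2|w-w'|/|w|$. Thus
\begin{equation}\label{turn}
|\dir(g(u)-g(u'))-O\dir(u-u')|\leq2\eta.
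\end{equation}
Let $V$ be the set of directions of the chords $u-u'$ joining distinct points of $J\cap D$. Since $g$ maps $J\cap D$ into itself, (\ref{turn}) shows that every point of $OV$ is within $2\eta$ of $V$. Hence every point of $O^jV$ is within $2j\eta$ of $V$. Fix finitely many chords whose directions are $1/10$-dense in $V$, and let $\ell$ be the least of their lengths.

Given $x$ and $\delta$, take $g$ from Lemma \ref{distortion}(3), so that $g(D)\subset B(x,\delta)\subset D$ and $a\geq c\delta$. The radial direction $v=\dir x$ belongs to $V$, because $z\in J$. By the choice of $K$ we have $|O^jv-v|\leq1/10$ for some $1\leq j\leq K$. The vector $O^{j-1}v$ is within $1/10$ of $V$, and so within $2/10$ of the direction of one of the fixed chords $u-u'$. Therefore $|O\dir(u-u')-v|\leq3/10$.

Put $y=g(u)$ and $y'=g(u')$. Then $|\dir(y-y')-v|\leq4/10$ by (\ref{turn}), while $|\dir y'-v|\leq4\delta/|x|\leq1/10$. The unit vectors $\dir(y-y')$ and $\dir y'$ thus differ by at most $1/2$. Using (\ref{similar}), we conclude that
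\[
|y|-|y'|\geq\langle y-y',\dir y'\rangle\geq\tfrac12|y-y'|\geq\tfrac14a\ell\geq c\delta.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{core}, it suffices to verify (\ref{regular}) for the radii in question and for $\delta\leq\epsilon^4$.

If $\dim\cM=1$ and $\epsilon$ is small, then $A(\epsilon,\delta)$ lies in two arcs of length $2\delta$, and (\ref{regular}) follows from Lemma \ref{small}.

Suppose next that $f$ is $C^{1+\alpha}$. We use the usual covering argument for porous sets (compare \cite{Bu}). Let $\epsilon<r_1/4$ and $t\leq\epsilon/50$, and let $\{x_i\}$ be a maximal $4t$-separated subset of $A(\epsilon,c_1t)$. Lemma \ref{cross} gives points $y_i\in J\cap B(x_i,t)$ with $|d(y_i,z)-\epsilon|\geq2c_1t$. The sets $J\cap B(y_i,c_1t)$ are disjoint and lie in $A(\epsilon,2t)\setminus A(\epsilon,c_1t)$, while the balls $B(y_i,5t)$ cover $A(\epsilon,c_1t)$. By Lemma \ref{distortion}(2),
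\[
\mu(A(\epsilon,c_1t))\leq C\big(\mu(A(\epsilon,2t))-\mu(A(\epsilon,c_1t))\big).
\]
So reducing the width from $2t$ to $c_1t$ multiplies the measure by at most $C/(C+1)$. Iterating, we obtain $\mu(A(\epsilon,\delta))\leq C(\delta/\epsilon)^\kappa$ for some $\kappa>0$. This is at most $C\delta^{3\kappa/4}$ when $\delta\leq\epsilon^4$.

In general we discard a few radii, an idea used in \cite{PUZ}. By Fubini's theorem, $\int_0^1\mu(A(\epsilon,\delta))\,d\epsilon\leq2\delta$. Hence the set
\[
Z_j=\{\epsilon\in(0,1):\mu(A(\epsilon,2^{-j}))>2^{-j/2}\}
\]
has Lebesgue measure at most $2^{1-j/2}$. Let $\cR$ consist of those $\epsilon$ which lie in no $Z_j$ with $2^{-j}\leq2\epsilon^4$. Then $\mu(A(\epsilon,\delta))\leq(2\delta)^{1/2}$ for $\epsilon\in\cR$ and $\delta\leq\epsilon^4$, and $(0,t)\setminus\cR$ has Lebesgue measure $O(t^2)$.
\end{proof}

\section{Proof of Theorem \ref{counter}}

We construct a repeller which, at a sparse sequence of scales, follows a circle about $z$ so closely that a ball can cut out a prescribed subset.

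Let $X$ be the middle-third Cantor set, with its uniform measure $\nu$. Let $T:\mathbb{R}\to\mathbb{R}$ be smooth, with $T(x)=3x$ for $x<2/5$ and $T(x)=3x-2$ for $x>3/5$. For a finite word $w$ in the digits $0$ and $2$, let $I_w$ be the set of points of $X$ whose ternary expansion begins with $w$, and let $x_w=\min I_w$. We write $\sigma w$ for $w$ with its first digit deleted. Given a function $\xi$ from words to $[-2,2]$, define
\[
h(x)=\sum_{k\geq0}\xi(x_1\cdots x_k)\,x_{k+1}3^{-k-1}\qquad\text{for }x=\sum_{k\geq1}x_k3^{-k}\in X.
\]
Then $h(0)=0$, and $|h(x)-h(x_w)|\leq2(x-x_w)$ for $x\in I_w$.

\begin{lemma}\label{graph}
If $\xi(w)-\xi(\sigma w)\to0$ as $|w|\to\infty$, then the graph $J$ of $h$ is a conformal repeller for a $C^1$ map of $\mathbb{R}^2$, conjugate to $(X,T)$ by projection.
\end{lemma}

\begin{proof}
We have
\[
\psi(x):=h(Tx)-3h(x)=-\xi(\emptyset)x_1+\sum_{k\geq1}\big(\xi(x_2\cdots x_k)-\xi(x_1\cdots x_k)\big)x_{k+1}3^{-k}.
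\]
Hence $\psi(x)-\psi(x')=o(|x-x'|)$ uniformly on $X$. By Whitney's extension theorem \cite{Wh}, such a function extends to a $C^1$ function on $\mathbb{R}$ whose derivative vanishes on $X$. The map $f(x,y)=(Tx,3y+\psi(x))$ sends $(x,h(x))$ to $(Tx,h(Tx))$, and $df=3\,\mathrm{Id}$ on $J$. An orbit which stays near $J$ has $x\in X$. It also has $y=h(x)$, since $y-h(x)$ triples at each step.
\end{proof}

We take $z=(0,0)$ and $\phi=0$. Then $\mu$ projects to $\nu$, and $d_\phi(z)=1/2$.

\begin{proof}[Proof of Theorem \ref{counter}]
We first describe the holes. For $n\geq1$, let $G_n$ be the set of $x\in I_{0^n2}$ such that none of $T^{n+1}x,\dots,T^{n+N}x$ lies in $I_{0^{n+1}}$. By ergodicity we may choose $N=N(n)\geq1$ so that $\nu(G_n)\leq2^{-n}/n$. Then $U_n=I_{0^{n+1}}\cup G_n$ has $\nu(U_n)\sim2^{-n-1}$. Moreover $U_n\subset I_{0^n}$, and an orbit which enters $I_{0^n}$ enters $U_n$ at most $n+N$ steps later. The two holes therefore have the same escape rate. Applying Theorem \ref{main} to $(X,T)$, we find that
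\begin{equation}\label{ratio}
r_\nu(U_n)=r_\nu(I_{0^n})\sim\tfrac12\nu(I_{0^n})\sim\nu(U_n).
\end{equation}

Next we arrange that a ball cuts out $U_n$. Put $u=x_{0^n2}$ and $R=\sqrt5\,u$, so that $I_{0^n2}\subset[u,3u/2]$. On this interval $\sqrt{R^2-x^2}$ is positive and $1$-Lipschitz. The set $G_n$ is open and closed in $X$, and does not contain $u$. So, for small $t>0$, the function
\[
H(x)=\sqrt{R^2-x^2}-t\chi_{G_n}(x)
\]
is positive and $2$-Lipschitz on $I_{0^n2}$, with $H(u)=2u$. Choose $\epsilon_n\in(R/2,R)$ so that the graph of $H$ over $G_n$ lies in $B(z,\epsilon_n)$. The rest of its graph lies on the circle of radius $R$.

Let $W_n$ be the set of words $0^n2v$ with $|v|<L$. Suppose that $\xi(0^n)=2$ and
\begin{equation}\label{slopes}
\xi(w)=\frac{H(x_{w2})-H(x_w)}{x_{w2}-x_w}\qquad\text{for }w\in W_n.
\end{equation}
By induction on $|v|$, we have $h=H$ at the points $x_{0^n2v}$ with $|v|\leq L$. Hence $|h-H|\leq4\cdot3^{-L}$ on $I_{0^n2}$. For large $L=L(n)$, the graph of $h$ over $I_{0^n2}$ therefore meets $B(z,\epsilon_n)$ exactly over $G_n$. Over $I_{0^{n+1}}$ we have $|(x,h(x))|\leq\sqrt5\,x\leq R/2$, while off $I_{0^n}$ we have $x\geq3u>R$. Thus $J\cap B(z,\epsilon_n)$ is the graph of $h$ over $U_n$.

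By (\ref{ratio}), it remains to meet these requirements on $\xi$ for infinitely many $n$, together with the hypothesis of Lemma \ref{graph}. Make the words into a tree by joining each $w$ to $\sigma w$. The path between two words passes through their longest common suffix. Deleting at most $n$ initial digits from $0^n2v$ leaves a word which contains a $2$ and determines $v$. So the words of $W_n$ are at distance greater than $n$ from one another, and from every word $0^k$.

For even $n$, extend (\ref{slopes}) to the disjoint balls $\dist(w',w)\leq n/2$, $w\in W_n$, by
\[
\xi(w')=2+(\xi(w)-2)\Big(1-\frac{2\dist(w',w)}{n}\Big).
\]
These balls contain finitely many words, all longer than $n/2$. We do this along a sequence of even $n$ increasing so fast that all the balls are disjoint, and set $\xi=2$ elsewhere. Then $|\xi|\leq2$, and $\xi(0^k)=2$ for all $k$. Along an edge which meets a ball of stage $n$, the function $\xi$ changes by at most $8/n$, and along any other edge it does not change. Hence $\xi(w)-\xi(\sigma w)\to0$, as required.
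\end{proof}

\end{document}
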